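# One subdivision suffices for a Thomason model structure on strict $n$-categories, $n\geq 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pairs $(n,k)$, with $1\le n\le\infty$ and $k\ge0$, for which the Kan–Quillen model structure transfers to strict $n$-categories along $\mathrm{Ex}^kN_n$, where $N_n$ is the Street nerve. The transfer was known to exist for $k=2$. We prove that it exists for $k=1$ as soon as $n\ge2$, and that it fails exactly for $k=0$ and for $(n,k)=(1,1)$. For $n=\infty$ we also prove that the Gray double mapping cylinder of any span is a homotopy pushout. This implies a conjecture of Ara and Maltsiniotis on the $\infty$-category generated by a simplicial complex.

## Introduction

By a theorem of Quillen and Illusie, small categories represent all homotopy types through their nerves. In 1980, Thomason [Th] lifted this fact to a Quillen equivalence (see [Ci] for a correction concerning properness). The fibrations of his model structure are detected by $\mathrm{Ex}^2N$, and its generating cofibrations are boundary inclusions of simplices, subdivided twice. The second subdivision cannot be omitted: the category generated by a once subdivided simplicial set may have the wrong homotopy type [FL].

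Street's orientals [Str] define a nerve $N_n$ for strict $n$-categories, with a left adjoint $c_n$. Worytkiewicz, Hess, Parent and Tonks [WHPT] proposed a transfer along $\mathrm{Ex}^2N_2$. Ara and Maltsiniotis [AM1, Theorem 6.27] gave the first correct proof of its existence, and deduced the Quillen equivalence from a theorem of Chiche [Ch]. They also reduced the transfer along $\mathrm{Ex}^2N_n$, for any $n$, to two conditions on posets, called (d′) and (e). They proved (e) in [AM2], and Gagna [Ga] showed that $N_n$ induces an equivalence of homotopy categories. Condition (d′) was proved in a preprint of OpenAI [OAI] dated September 2026, which thereby establishes the transfer along $\mathrm{Ex}^2N_n$ for all $1\le n\le\infty$.

All these model structures use two subdivisions. We show that the second one is needed only in dimension one.

**Theorem A.** *Let $1\le n\le\infty$ and $k\ge0$. The Kan–Quillen model structure transfers to $n\text{-}\mathrm{Cat}$ along $\mathrm{Ex}^kN_n$ if and only if $k\ge2$, or $k=1$ and $n\ge2$. The transferred structure is then proper and combinatorial, and $(c_n\mathrm{Sd}^k,\mathrm{Ex}^kN_n)$ is a Quillen equivalence.*

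Already for $n=2$, the structure with $k=1$ has strictly more cofibrations than the one with $k=2$. Our proof also recovers the case $k=2$ without using the results of [OAI].

The role of the second subdivision is to provide a neighbourhood of the boundary that retracts onto it. After one subdivision there is no such neighbourhood, and one must understand the result of attaching a cone on a poset $P$ to an arbitrary $n$-category $C$. Our main observation is that, for $n\ge2$, an arrow ending at the cone point remembers the last element of $P$ through which it passes. Bounding this element gives a cover of the pushout by sub-$n$-categories which all have the same objects. Each piece is obtained from $C$ by attaching a cone on a poset with a greatest element, and retracts onto $C$. The covers used in [Th], [AM1] and [OAI] consist instead of full subcategories.

For $n=\infty$, the poset can be replaced by any $\infty$-category, and the cone by any mapping cylinder.

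**Theorem B.** *For every span $C\leftarrow A\to B$ of strict $\infty$-categories, the Street nerve of $C\amalg_A(A\otimes D_1)\amalg_AB$ is the homotopy pushout of the Street nerves. Here $\otimes$ is the Gray tensor product.*

It follows that the $\infty$-category generated by an ordered simplicial complex has the homotopy type of that complex. This was conjectured in [AM2], and proved there for nerves of posets. We know of no earlier proof of the conjecture, although the comparisons between strict and weak higher categories in [Lo] and [Cha] are closely related and may give another.

**Organization of the paper.** Section 1 recasts the transfer theorem of [AM1]. Section 2 recalls Gray cylinders and treats cones on posets with a greatest element. Section 3 treats cones on arbitrary posets. Theorem A is proved in Section 4, and Theorem B in Section 5.

**Notation and terminology.** All $n$-categories are small and strict, and so are their morphisms. The inclusion $n\text{-}\mathrm{Cat}\subset\infty\text{-}\mathrm{Cat}$ has a left adjoint $\tau_n$, and we set $\infty-1=\infty$. We write $e$ for the terminal object, $D_m$ for the $m$-disk, $\partial D_m$ for its boundary, and $C(x,y)$ for a hom-object. Posets are regarded as categories, so $D_1=[1]$. The suspension $\Sigma A$ has two objects $0,1$, with $\Sigma A(0,1)=A$ and no other nontrivial cells.

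The Street nerve is $(NC)_m=\mathrm{Hom}(\mathcal O_m,C)$, where $\mathcal O_m$ is the $m$-th oriental, and $c$ is its left adjoint. Its restriction $N_n$ has left adjoint $c_n=\tau_nc$, and $N_1$ is the usual nerve. The category $n\text{-}\mathrm{Cat}$ is locally presentable, and $N_n$ preserves sums and filtered colimits (see [AM1, §5]). A *Thomason equivalence* is a morphism whose nerve is a weak equivalence.

We write $I$ and $J$ for the sets of boundary and horn inclusions. The functor $\mathrm{Sd}$ preserves monomorphisms, and its right adjoint $\mathrm{Ex}$ preserves filtered colimits. The mutually transposed maps $\mathrm{Sd}X\to X$ and $X\to\mathrm{Ex}X$ are weak equivalences. A *sieve* in a poset is a downward closed subset. The poset $P^\rhd$ is $P$ with a new greatest element $v$.

## 1. Exact monomorphisms and the transfer theorem

**1.1.** Let $\mathcal C$ be a locally presentable category and $F:\mathrm{sSet}\rightleftarrows\mathcal C:U$ an adjunction such that $U$ preserves filtered colimits and the initial object. A *$U$-equivalence* is a morphism sent by $U$ to a weak equivalence. As in [AM1, 1.6], a morphism is a *$U$-cofibration* if $U$ sends every pushout square along it to a homotopy pushout square.

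Propositions 1.7 and 3.6 of [AM1] give the following.

**Proposition 1.2.** *Suppose that $F\mathrm{Sd}^k(I)$ consists of $U$-cofibrations and $F\mathrm{Sd}^k(J)$ of $U$-equivalences. Then these two sets generate a proper combinatorial model structure on $\mathcal C$. Its weak equivalences are the $U$-equivalences, and its fibrations are the morphisms sent by $\mathrm{Ex}^kU$ to Kan fibrations.*

**Definition 1.3.** A monomorphism $K\to L$ of simplicial sets is *exact* if, for every object $C$ of $\mathcal C$ and every map $K\to UC$, the canonical map
$$UC\amalg_KL\longrightarrow U(C\amalg_{FK}FL)$$
is a weak equivalence.

**Lemma 1.4.**

(a) *Exact monomorphisms are stable under pushout, composition and filtered colimits, hence under transfinite composition.*

(b) *If $\varnothing\to K$ is exact, the unit $K\to UFK$ is a weak equivalence.*

(c) *If $\varnothing\to K$ and $K\to L$ are exact, then $FK\to FL$ is a $U$-cofibration.*

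*Proof.* (a) The case of pushouts is immediate. That of filtered colimits holds because they commute with $U$ and preserve weak equivalences. Let $K\to L\to M$ be two exact monomorphisms, and put $C'=C\amalg_{FK}FL$. The comparison map of the composite is
$$(UC\amalg_KL)\amalg_LM\longrightarrow UC'\amalg_LM\longrightarrow U(C'\amalg_{FL}FM).$$
The first arrow is a weak equivalence by the gluing lemma, and the second by exactness of $L\to M$.

(b) Take $C$ initial.

(c) The units at $K$ and $L$ are weak equivalences by (a) and (b). So $UC\amalg_KL$ is a homotopy pushout of $UC\leftarrow UFK\to UFL$. ∎

**Theorem 1.5.** *Suppose that $\mathrm{Sd}^j(I)$ consists of exact monomorphisms, and let $k\ge j$. Then the model structure of Proposition 1.2 exists, the unit $\mathrm{Sd}^kX\to UF\mathrm{Sd}^kX$ is a weak equivalence for every $X$, and $(F\mathrm{Sd}^k,\mathrm{Ex}^kU)$ is a Quillen equivalence.*

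*Proof.* Every monomorphism is a transfinite composite of pushouts of elements of $I$. By Lemma 1.4(a), $\mathrm{Sd}^j$ therefore sends all monomorphisms to exact ones, and so does $\mathrm{Sd}^k$. Lemma 1.4(b) gives the assertion on units. It follows that $F\mathrm{Sd}^k$ sends weak equivalences, and in particular $J$, to $U$-equivalences. By Lemma 1.4(c), Proposition 1.2 applies.

The unit $X\to\mathrm{Ex}\,\mathrm{Sd}X$ is a weak equivalence, since its composite with $\mathrm{Ex}\,\mathrm{Sd}X\to\mathrm{Ex}X$ is one. Hence both arrows in
$$X\to\mathrm{Ex}^k\mathrm{Sd}^kX\to\mathrm{Ex}^kUF\mathrm{Sd}^kX$$
are weak equivalences. As $\mathrm{Ex}^kU$ preserves and reflects weak equivalences, the adjunction is a Quillen equivalence. ∎

We shall check exactness with a standard lemma. Call a diagram $X:Q\to\mathrm{sSet}$ *degreewise free* if each functor $X_m:Q\to\mathrm{Set}$ is a sum of representables.

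**Lemma 1.6.** *An objectwise weak equivalence between degreewise free diagrams induces a weak equivalence on colimits.*

*Proof.* Consider the bisimplicial set $(p,m)\mapsto\coprod_{q_0\to\dots\to q_p}X(q_0)_m$. Fixing $p$ shows that its diagonal is invariant under objectwise weak equivalences. For fixed $m$ it is the nerve of the category of elements of $X_m$, each component of which has an initial object. So the diagonal maps to $\operatorname{colim}X$ by a weak equivalence. ∎

## 2. Gray cylinders

**2.1.** An *augmented directed complex* is an augmented chain complex of abelian groups with a submonoid of positive elements in each degree. Steiner [Ste] defines a functor $\lambda$ from $\infty$-categories to such complexes, with a right adjoint $\nu$. For a simplicial set $X$, the complex $\lambda cX$ is the normalized chain complex, with the sums of simplices as positive elements.

We call $Y$ *linear* if the unit $Y\to\nu\lambda Y$ is invertible. Strong Steiner $\infty$-categories are linear, and are freely generated by one cell for each basis element of their complex [Ste]. They include the objects of Joyal's dense subcategory $\Theta$, and $cX$ for every simplicial subset $X$ of the nerve of a poset [AM2, §§8–9]. They are closed under the Gray tensor product and the join [AM3].

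In particular, $c\partial\Delta^m\to\mathcal O_m$ is a pushout of $\partial D_m\to D_m$. For $m\ge2$, the attached cell has the edge $0\to m$ as its $1$-source and the path $0\to1\to\dots\to m$ as its $1$-target [Str].

**2.2.** The Gray tensor product is a biclosed monoidal structure on $\infty\text{-}\mathrm{Cat}$ with unit $e$, and $\lambda$ is monoidal [AM3, Appendix A]. A *transformation* $f_0\Rightarrow f_1$ between morphisms $X\to Y$ is a morphism $X\otimes D_1\to Y$ restricting to $f_i$ on $X\otimes\{i\}$. Morphisms and transformations form a category $[X,Y]$, whose composable pairs are the morphisms $X\otimes[2]\to Y$. We use three facts.

(a) If $Y=\nu K$, a transformation $f_0\Rightarrow f_1$ amounts to a positive linear map $h:\lambda X\to K$ of degree one such that
$$dh(b)-h(db)=(-1)^{|b|}\bigl(f_1(b)-f_0(b)\bigr).\tag{2.2.1}$$
Here $db=0$ in degree zero. Composing transformations adds the maps $h$.

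(b) If $Y$ is an $n$-category, every morphism $X\otimes D_1\to Y$ factors uniquely through $(\tau_nX)\otimes D_1$ [AM3, Proposition A.29].

(c) The Alexander–Whitney diagonal is positive, so it defines morphisms $\mathcal O_m\to\mathcal O_m\otimes\mathcal O_m$. These give a natural map $NX\times\Delta^1\to N(X\otimes D_1)$ compatible with both ends. Thus a transformation induces a simplicial homotopy.

The formula in the next proof is a special case of the relative prism of [OAI], and Proposition 2.4 is a special case of condition (d′).

**Lemma 2.3.** *Let $P$ be a poset with a greatest element $t$. Let $\rho:P^\rhd\to P^\rhd$ fix $P$ and send $v$ to $t$. There is a transformation $cN(\rho)\Rightarrow\mathrm{id}$ whose restriction to $cNP$ is an identity transformation.*

*Proof.* Let $h$ vanish on the simplices of $NP$, and put
$$h(a_0,\dots,a_{p-1},v)=(a_0,\dots,a_{p-1},t,v),$$
where a tuple with a repeated entry is zero. Equation (2.2.1) is trivial on $NP$, and for $b=v$ it reads $d(t,v)=v-t$. For $b=(\sigma,v)$ of degree $p\ge1$, the faces deleting a vertex of $\sigma$ cancel in $dh(b)-h(db)$. What remains is
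$$(-1)^p(\sigma,v)+(-1)^{p+1}(\sigma,t)=(-1)^p(b-\rho b).$$
As $cN(P^\rhd)$ is linear, 2.2(a) applies. ∎

**Proposition 2.4.** *If $P$ has a greatest element, every pushout of $c_nNP\to c_nN(P^\rhd)$ in $n\text{-}\mathrm{Cat}$ is a Thomason equivalence.*

*Proof.* Let $i:C\to C'$ be such a pushout. The map $\rho$ induces a retraction $r$ of $i$. We have $C'=\tau_nC''$, where $C''=C\amalg_{cNP}cN(P^\rhd)$. Since $-\otimes D_1$ preserves pushouts, the transformation of Lemma 2.3 glues with the identity transformation on $C$ to give a morphism $C''\otimes D_1\to C''\to C'$. By 2.2(b) it descends to a transformation $ir\Rightarrow\mathrm{id}_{C'}$. We conclude by 2.2(c). ∎

## 3. Attaching a cone on a poset

In this section $2\le n\le\infty$, and exactness refers to the adjunction $(c_n,N_n)$.

**3.1.** For a poset $Q$, the $2$-category $c_2NQ$ is described in [AM1, 6.2 and 6.4]. Its objects are the elements of $Q$. Its category of arrows from $a$ to $b$ is the poset, under inclusion, of finite chains with minimum $a$ and maximum $b$. Composition is union.

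Let $P$ be a finite poset. Define the *label* of a chain $T$ of $P^\rhd$, going from an element of $P$ to $v$, to be $\max(T\smallsetminus\{v\})$. (For $n=2$, this element appears in the description of pushouts in [AM1, 8.16].) The label is increasing in $T$, and is unchanged by precomposition with a chain of $P$. It therefore defines a morphism
$$c_nN(P^\rhd)\longrightarrow c_2N(P^\rhd)\longrightarrow\Sigma P$$
sending $c_nNP$ to the object $0$ and $v$ to the object $1$.

Fix an $n$-category $C$ and a morphism $c_nNP\to C$. For each sieve $S\subset P$, put
$$C_S=C\amalg_{c_nNS}c_nN(S^\rhd).$$
Sending $C$ to $0$ extends the label to a morphism $\pi:C_P\to\Sigma P$. The composite $C_S\to C_P\to\Sigma P$ lands in $\Sigma S$. For any $n$-category $Y$ over $\Sigma P$, write $Y|S=Y\times_{\Sigma P}\Sigma S$.

**Lemma 3.2.** *The functor $Y\mapsto Y|S$ preserves colimits.*

*Proof.* The inclusion $\Sigma S\to\Sigma P$ is a pullback of $\Sigma\{0\}\to\Sigma[1]$. So it suffices to construct a right adjoint to the base change functor
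$$n\text{-}\mathrm{Cat}/\Sigma[1]\longrightarrow n\text{-}\mathrm{Cat}/\Sigma\{0\}.$$

Since $n-1\ge1$, the functor $(n-1)\text{-}\mathrm{Cat}/[1]\to(n-1)\text{-}\mathrm{Cat}$ taking the fibre over $0$ has a right adjoint $M\mapsto M^\star$, which adjoins a terminal object over $1$ [AM1, Lemma 2.8]. Thus a morphism to $M^\star$ over $[1]$ is the same as a morphism from the fibre over $0$ to $M$.

Given $X$ over $\Sigma\{0\}=D_1$, define $X'$ by replacing $X(x,y)$ with $X(x,y)^\star$ whenever $x$ lies over $0$ and $y$ over $1$. The composition
$$X(y,y')\times X(x,y)^\star\times X(x',x)\longrightarrow X(x',y')^\star$$
is the unique morphism over $[1]$ extending the composition of $X$. Associativity and unitality follow from uniqueness, so $X'$ is an $n$-category over $\Sigma[1]$. By the same universal property, morphisms $Y\to X'$ over $\Sigma[1]$ correspond bijectively to morphisms $Y|\{0\}\to X$ over $D_1$. ∎

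**Proposition 3.3.** *The morphism $C_S\to C_P$ identifies $C_S$ with the sub-$n$-category $\pi^{-1}(\Sigma S)$.*

*Proof.* The simplicial set $N(P^\rhd)$ is obtained from $NP\cup N(S^\rhd)$ by attaching the nondegenerate simplices $(a_0,\dots,a_p,v)$ with $a_p\notin S$, in order of increasing dimension. So $C_S\to C_P$ is a finite composite of pushouts of morphisms $\tau_n\partial D_{p+1}\to\tau_nD_{p+1}$, one for each such simplex. Through $\pi$, all these objects lie over $\Sigma P$. We claim that the functor $-|S$ inverts each of these morphisms.

If $p=0$, the arrow of $D_1$ has label $a_0\notin S$. Both restrictions then consist of two objects.

If $p\ge1$, the disk and its boundary have two $1$-cells $s,t$ joining their two objects. These remain distinct after truncation, since $n\ge2$. By 2.1 their labels are $a_0$ and $a_p$. Every cell joining the two objects, other than $s$ and its identities, is $t$ or has $1$-target $t$, and so does not lie over $\Sigma S$. Both restrictions therefore consist of the two objects, together with $s$ if $a_0\in S$.

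This proves the claim. By Lemma 3.2, the morphism $C_S=C_S|S\to C_P|S$ is an isomorphism. ∎

**Theorem 3.4.** *For $n\ge2$ and every finite poset $P$, the inclusion $NP\to N(P^\rhd)$ is exact.*

*Proof.* Given a map $NP\to NC$, apply 3.1 to its transpose, and put $Y_S=NC\amalg_{NS}N(S^\rhd)$. We must show that $Y_P\to NC_P$ is a weak equivalence. Let $Q$ be the set of sieves consisting of $\varnothing$ and the $P_{\le a}$ for $a\in P$, ordered by inclusion.

We first show that $S\mapsto NC_S$ is a degreewise free diagram on $Q$ with colimit $NC_P$. By Proposition 3.3 it is a diagram of simplicial subsets of $NC_P$. So it suffices to show that each simplex $y:\mathcal O_m\to C_P$ belongs to $NC_S$ for a least $S\in Q$.

If $\pi y$ is constant on objects, then $y$ belongs to $NC_\varnothing$. Otherwise, let $j$ be the last vertex sent to $0$, and let $a\in P$ be the image under $\pi y$ of the edge $\{j,j+1\}$. For $i\le j<l$, every $1$-cell of $\mathcal O_m$ from $i$ to $l$ is the source of a $2$-cell with target the full chain $\{i,i+1,\dots,l\}$. The image of that chain is $a$, because its other edges are sent to identities. Hence $\pi y$ lands in $\Sigma S$ if and only if $a\in S$, and the least such $S$ is $P_{\le a}$.

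The diagram $S\mapsto Y_S$ is likewise degreewise free with colimit $Y_P$. Indeed, a simplex outside $Y_\varnothing$ has the form $(a_0,\dots,a_j,v,\dots,v)$, and belongs to $Y_S$ if and only if $a_j\in S$.

By Lemma 1.6 it remains to check that $Y_S\to NC_S$ is a weak equivalence for $S\in Q$. For $S=\varnothing$, both sides are $NC\amalg\Delta^0$. For $S=P_{\le a}$, the map $NC\to Y_S$ is a pushout of the trivial cofibration $NS\to N(S^\rhd)$, and $NC\to NC_S$ is a weak equivalence by Proposition 2.4. We conclude by two out of three. ∎

**Corollary 3.5.** *Let $n\ge2$, and let $E'$ be any sieve in a poset $E$. Then $NE'\to NE$ is exact, the unit $NE\to N_nc_nNE$ is a weak equivalence, and $c_nNE'\to c_nNE$ is an $N_n$-cofibration.*

*Proof.* By passage to filtered colimits, it suffices to prove exactness for finite $E$. Adjoin the elements of $E\smallsetminus E'$ one at a time, following a linear extension. Adjoining $a$ is a pushout of $NP\to N(P^\rhd)$ with $P=E_{<a}$. All the assertions now follow from Lemma 1.4. ∎

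**Scholium 3.6.** The assertion on the unit is condition (e) of [AM1, 5.14]. Condition (d′) asks that all pushouts of $c_nNE'\to c_nNE$ be Thomason equivalences when the sieve has a right adjoint retraction. By the corollary, for $n\ge2$ this conclusion holds if and only if $NE'\to NE$ is a weak equivalence.

## 4. The $n$-categorical Thomason theorem

The following statement contains Theorem A.

**Theorem 4.1.** *For $1\le n\le\infty$ and $k\ge0$, the following are equivalent.*

(a) *Either $k\ge2$, or $k=1$ and $n\ge2$.*

(b) *There is a model structure on $n\text{-}\mathrm{Cat}$ whose weak equivalences are the Thomason equivalences and whose fibrations are the morphisms sent by $\mathrm{Ex}^kN_n$ to Kan fibrations.*

(c) *There is a model structure on $n\text{-}\mathrm{Cat}$ whose weak equivalences are the Thomason equivalences and for which $c_n\mathrm{Sd}^k$ is left Quillen.*

(d) *The functor $c_n\mathrm{Sd}^k$ sends weak equivalences to Thomason equivalences.*

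(e) *The unit $\mathrm{Sd}^kX\to N_nc_n\mathrm{Sd}^kX$ is a weak equivalence for every simplicial set $X$.*

*When these hold, the structure in (b) is proper and combinatorial, it is generated by $(c_n\mathrm{Sd}^kI,c_n\mathrm{Sd}^kJ)$, and $(c_n\mathrm{Sd}^k,\mathrm{Ex}^kN_n)$ is a Quillen equivalence.*

*Proof.* The inclusion $\mathrm{Sd}\,\partial\Delta^m\to\mathrm{Sd}\,\Delta^m$ is $NP\to N(P^\rhd)$, where $P$ is the poset of nonempty proper subsets of $[m]$. For $n\ge2$ it is exact by Theorem 3.4. For $n=1$, the exactness of $\mathrm{Sd}^2(I)$ is Thomason's result [Th, Propositions 4.2 and 4.3]. By Theorem 1.5, (a) thus implies (b), (e) and the last assertion.

The implications (b) ⇒ (c) and (e) ⇒ (d) are clear. Ken Brown's lemma gives (c) ⇒ (d), since all simplicial sets are cofibrant.

It remains to show that (d) fails when (a) does. Put $X=\Delta^2/\partial\Delta^2$. Collapsing a horn gives a weak equivalence $\partial\Delta^3\to X$. The nerve of $c_n\mathrm{Sd}\,\partial\Delta^3$ has the homotopy type of $S^2$, by Corollary 3.5 if $n\ge2$ and by full faithfulness of $N_1$ if $n=1$.

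Suppose $(n,k)=(1,1)$. Then $c_1\mathrm{Sd}X=e\amalg_PP^\rhd$, where $P$ is the poset of proper faces of a triangle. As $P$ is connected, a cocone on a constant $P$-diagram is a single arrow, so this pushout is $D_1$. Thus $c_1\mathrm{Sd}$ does not send $\partial\Delta^3\to X$ to a Thomason equivalence.

Suppose $k=0$. Then $c_nX=\tau_n(e\amalg_{\partial D_2}D_2)$. For $n=1$ this is $e$. For $n\ge2$ it is the $2$-category with one object, one $1$-cell, and $\mathbb N$ as its monoid of $2$-cells. In both cases it is a monoid object of $n\text{-}\mathrm{Cat}$, so its nerve is a simplicial monoid. As $S^2$ is not an H-space, $c_n$ does not send the weak equivalence $\mathrm{Sd}\,\partial\Delta^3\to\partial\Delta^3\to X$ to a Thomason equivalence. ∎

The two examples in this proof are known; see [FL] for the failure in dimension one, and [Gu] for the second example, which is due to Ara and Maltsiniotis.

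Write $\mathcal M_{n,k}$ for the model category of Theorem 4.1, when it exists.

**Proposition 4.2.** *The identity $\mathcal M_{n,k+1}\to\mathcal M_{n,k}$ and the truncation $\tau_m:\mathcal M_{n,k}\to\mathcal M_{m,k}$, for $m\le n$, are left Quillen equivalences whenever their targets exist. For $n\ge2$, the structure $\mathcal M_{n,1}$ has strictly more cofibrant objects than $\mathcal M_{n,2}$.*

*Proof.* Both functors send generating cofibrations to cofibrations, and generating trivial cofibrations to trivial cofibrations, because $\mathrm{Sd}$ is left Quillen and $\tau_mc_n=c_m$. They are Quillen equivalences by Theorem 4.1 and two out of three.

The object $c_n\mathrm{Sd}(\Delta^1/\partial\Delta^1)$ is cofibrant in $\mathcal M_{n,1}$. It is the category with two parallel arrows. If it were cofibrant in $\mathcal M_{n,2}$, applying $\tau_1$ would make it cofibrant in $\mathcal M_{1,2}$. But the cofibrant objects of $\mathcal M_{1,2}$ are posets ([Th, Proposition 5.7], [Ci]). ∎

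## 5. Homotopy pushouts of $\infty$-categories

**5.1.** Let $T^-X$ and $T^+X$ be obtained from $X\otimes D_1$ by collapsing to a point $X\otimes\{0\}$ and $X\otimes\{1\}$ respectively. We use the following identifications, which up to duality are in [AM3, §B.5 and Corollary B.6.6]. The cone $T^+X$ is the join $X\star e$. The functor $T^-$ is the conjugate of $T^+$ by the duality reversing all cells. Collapsing both ends of $X\otimes D_1$ gives $\Sigma X$. They have three consequences.

(a) The $\infty$-categories $T^\pm D_m$ are linear.

(b) For a simplicial set $L$, we have $T^+cL\cong c(L\star\Delta^0)$ under $cL$. Indeed $\mathcal O_m\star e=\mathcal O_{m+1}$, and both sides preserve connected colimits and send $\varnothing$ to $e$.

(c) For objects $x,y$ of $Y$, regarded as constant morphisms, we have $[X,Y](x,y)\cong\mathrm{Hom}(X,Y(x,y))$.

The bijection (c) respects identities, by naturality in $Y$. It also respects composition. To see this, take the universal case $Y=\Sigma X\amalg_e\Sigma X$. The composite transformation is then a morphism $X\to X\times X$, and collapsing either copy of $\Sigma X$ shows that it is the diagonal.

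**5.2.** For a span $s=(C\xleftarrow{u}A\xrightarrow{w}B)$, put
$$Z(s)=C\amalg_{A\otimes\{0\}}(A\otimes D_1)\amalg_{A\otimes\{1\}}B,$$
and let $\gamma:u\Rightarrow w$ be the tautological arrow of $[A,Z(s)]$.

For objects $x$ of $C$ and $y$ of $B$, let $M_s(x,y)$ be the $\infty$-category representing the functor
$$X\longmapsto\{(\alpha,f,\beta)\mid f:X\to A,\ \ \alpha:x\Rightarrow uf,\ \ \beta:wf\Rightarrow y\}.$$
It exists because $\otimes$ is biclosed. Similarly, let $x{\downarrow}u$ represent the pairs $(\alpha,f)$, and let $w{\downarrow}y$ represent the pairs $(f,\beta)$.

By 5.1(c), composition of transformations lets $C$ and $B$ act on the $M_s(x,y)$. This defines an $\infty$-category $Z'(s)$ over $D_1$, with fibres $C$ and $B$ and with $Z'(s)(x,y)=M_s(x,y)$. The formula $(\alpha,f,\beta)\mapsto\beta\circ\gamma f\circ\alpha$ defines a morphism $\varphi_s:Z'(s)\to Z(s)$ under $C\amalg B$, natural in $s$.

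The next proposition is a strict, two-sided form of the identification of lax colimits with Grothendieck constructions. Compare the study of Gray cones in [Lo].

**Proposition 5.3.** *The morphism $\varphi_s$ is an isomorphism.*

*Proof.* *Step 1: linear spans.* Suppose that $A$, $B$ and $C$ are linear. Let $\iota$ be the generator of degree one of $\lambda D_1$. As a graded group with positive elements,
$$\lambda Z(s)=\lambda C\oplus(\lambda A\otimes\iota)\oplus\lambda B,$$
and $d(a\otimes\iota)=da\otimes\iota+(-1)^{|a|}(wa-ua)$.

A positive map $h:\lambda X\to\lambda Z(s)$ of degree one is uniquely of the form $h(b)=h_C(b)+f(b)\otimes\iota+h_B(b)$, with $h_C,f,h_B$ positive. Equation (2.2.1) for a transformation $x\Rightarrow y$ splits into three equations:
$$df=fd,$$
$$(dh_C-h_Cd)(b)=(-1)^{|b|}(uf-x)(b),$$
$$(dh_B-h_Bd)(b)=(-1)^{|b|}(y-wf)(b).$$
The second, in degree zero, forces $f$ to preserve the augmentation. By linearity and 2.2(a), such data are exactly the triples $(\alpha,f,\beta)$. So the composite
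$$M_s(x,y)\longrightarrow Z(s)(x,y)\longrightarrow(\nu\lambda Z(s))(x,y)$$
is an isomorphism. Hence $M_s(x,y)\to Z(s)(x,y)$ is injective on cells, and is an isomorphism if $Z(s)$ is also linear.

*Step 2: a section.* For $\theta\in\Theta$, let $s_\theta$ be the span of identities of $\theta$. Then $Z(s_\theta)=\theta\otimes D_1$ is linear. It is obtained from $\theta\amalg\theta$ by attaching cells that go from an object over $0$ to an object over $1$. Taking a fibre over $D_1$ preserves colimits [AM1, Lemma 2.8], so both its fibres are $\theta$. By Step 1, $\varphi_{s_\theta}$ is invertible.

Now let $s$ be arbitrary. Each morphism $\theta\to A$ gives a morphism of spans $s_\theta\to s$, hence a morphism $\theta\otimes D_1\cong Z'(s_\theta)\to Z'(s)$. By density of $\Theta$, these assemble to a morphism $A\otimes D_1\to Z'(s)$ with ends $u$ and $w$. We obtain $\psi_s:Z(s)\to Z'(s)$ under $C\amalg B$, natural in $s$, with $\varphi_s\psi_s=\mathrm{id}$.

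*Step 3: the section is an inverse.* An $m$-cell of $M_s(x,y)$ is a triple $(\alpha,f,\beta)$ with $X=D_m$. It is the image of the tautological triple under a morphism of spans $s'\to s$, where
$$s'=(T^-D_m\leftarrow D_m\to T^+D_m).$$
Step 1 applies to $s'$ by 5.1(a). Since $\varphi_{s'}\psi_{s'}\varphi_{s'}=\varphi_{s'}$, injectivity shows that $\psi_{s'}\varphi_{s'}$ fixes the tautological triple. By naturality, $\psi_s\varphi_s$ fixes the given cell. ∎

**5.4.** For an $\infty$-category $C$, let $C_{(q)}$ be the ordinary category with the same objects and with hom-sets $N(C(x,y))_q$. Let $\mathbf BC$ be the diagonal of the bisimplicial set $q\mapsto N(C_{(q)})$. By [AM4, §3], $\mathbf BC$ and $NC$ are connected by a natural zigzag of weak equivalences.

For a contravariant enriched functor $M$ from $C$ to $\infty\text{-}\mathrm{Cat}$, let $\operatorname{hocolim}_xNM(x)$ be the diagonal of
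$$p\longmapsto\coprod_{x_0,\dots,x_p}N(C(x_0,x_1))\times\dots\times N(C(x_{p-1},x_p))\times NM(x_p).$$
We use the same notation for covariant functors, and for functors with values in simplicial sets. This construction preserves objectwise weak equivalences. It is weakly contractible when $M$ is representable, since in each degree $q$ one then gets the nerve of a slice or coslice of $C_{(q)}$.

For $Z$ over $D_1$ with fibres $C$ and $B$, put
$$EZ=\operatorname{hocolim}_{y\in B}\operatorname{hocolim}_{x\in C}N(Z(x,y)).$$

**Lemma 5.5.** *There is a weak equivalence $\mathbf BC\amalg_{EZ}(EZ\times\Delta^1)\amalg_{EZ}\mathbf BB\to\mathbf BZ$ under $\mathbf BC\amalg\mathbf BB$, natural in $Z$.*

*Proof.* For a simplicial set $Y$ over $\Delta^1$ with fibres $Y^0,Y^1$, let $(EY)_p$ be the set of maps $\Delta^p\star\Delta^p\to Y$ over $\Delta^1=\Delta^0\star\Delta^0$. The maps $\Delta^p\times\Delta^1\to\Delta^p\star\Delta^p$ induce a natural map
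$$Y^0\amalg_{EY}(EY\times\Delta^1)\amalg_{EY}Y^1\longrightarrow Y.$$
Both sides preserve colimits and monomorphisms in $Y$. If $Y$ is a simplex, then $EY=Y^0\times Y^1$ and both sides are weakly contractible. By induction on skeleta, the map is a weak equivalence for all $Y$. Apply this to $Y=N(Z_{(q)})$ for each $q$, and take diagonals. ∎

**Lemma 5.6.** *For a span $s$ as in 5.2, the projections*
$$\operatorname{hocolim}_xN(x{\downarrow}u)\to NA,\qquad\operatorname{hocolim}_yN(w{\downarrow}y)\to NA,\qquad EZ'(s)\to NA$$
*are weak equivalences.*

*Proof.* Let $Q$ be the full subcategory of $\infty\text{-}\mathrm{Cat}/A$ on the morphisms $g:\mathcal O_m\to A$, $m\ge0$. For any map $p:Y\to NA$, the diagram $g\mapsto Y\times_{NA}N\mathcal O_m$ is given in degree $q$ by $\coprod_{z\in Y_q}\mathrm{Hom}_Q(p(z),-)$. So it is degreewise free with colimit $Y$. The pullbacks of the first two projections along $Ng$ are the corresponding projections for $ug$ and $wg$. By Lemma 1.6, we may therefore assume for these two that $A=\mathcal O_m$.

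In $[\mathcal O_m,\mathcal O_m]$ there are arrows $\delta:\mathrm{id}\Rightarrow m$ and $\delta':0\Rightarrow\mathrm{id}$. The first is given by $h(\sigma)=(\sigma,m)$ in (2.2.1). The second is obtained by induction on $m$, composing with the transformation of Lemma 2.3 for $P=[m-1]$. The components $\delta_m$ and $\delta'_0$ are identities, as $\mathcal O_m$ has no other endomorphisms. Since $N\mathcal O_m$ is contractible, we must show that the two homotopy colimits are weakly contractible.

The fibre of $X=x{\downarrow}u$ over the object $m$ is $C(x,u(m))$, and its inclusion $i$ is natural in $x$. It has the retraction $r(\alpha,f)=u\delta f\circ\alpha$. Let $(\alpha,f)$ be the universal pair on $X$. The composable arrows $\alpha$ and $u\delta f$ define a morphism $X\otimes[2]\to C$. Precompose it with $X\otimes\mu$, where
$$\mu:D_1\otimes D_1\to D_1\times D_1\to[2],\qquad\mu(j,0)=0,\quad\mu(j,1)=1+j.$$
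The result is an arrow of $[X\otimes D_1,C]$ from $x$ to the composite of $\delta f:X\otimes D_1\to A$ with $u$. It thus defines a morphism $X\otimes D_1\to x{\downarrow}u$, which is a transformation $\mathrm{id}\Rightarrow ir$. So $i$ is a Thomason equivalence, and the first homotopy colimit is weakly contractible by 5.4.

The same argument applies to the fibre $B(w(0),y)$ of $w{\downarrow}y$. One uses the retraction $(f,\beta)\mapsto\beta\circ w\delta'f$, and the map given by $\mu(j,0)=j$ and $\mu(j,1)=2$.

Finally, let $A$ be arbitrary. We have $M_s(x,y)=x{\downarrow}u_y$, where $u_y$ is the composite $w{\downarrow}y\to A\to C$. By the first assertion, the maps $\operatorname{hocolim}_xNM_s(x,y)\to N(w{\downarrow}y)$ are weak equivalences, and they are compatible with the action of $B$. Take the homotopy colimit over $y$ and apply the second assertion. ∎

We can now prove Theorem B.

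**Theorem 5.7.** *For every span $s=(C\leftarrow A\to B)$ of $\infty$-categories, the map*
$$NC\amalg_{NA}(NA\times\Delta^1)\amalg_{NA}NB\longrightarrow NZ(s)$$
*induced by 2.2(c) is a weak equivalence. Consequently, $A\to(A\otimes D_1)\amalg_AB$ is an $N$-cofibration for every morphism $A\to B$. In particular, so is $A\to A\star e$ for every $A$.*

*Proof.* Let $s_A$ be the span of identities of $A$. By Proposition 5.3 and Lemma 5.6, the morphism $s_A\to s$ induces a weak equivalence $EZ(s_A)\to EZ(s)$. By Lemma 5.5, the functor $\mathbf B$ then sends the square
$$\begin{array}{ccc}A\amalg A&\longrightarrow&A\otimes D_1\\ \downarrow&&\downarrow\\ C\amalg B&\longrightarrow&Z(s)\end{array}$$
to a homotopy pushout. By 5.4, so does $N$.

The morphism $\min:D_1\otimes D_1\to D_1$ deforms $A\otimes D_1$ onto $A\otimes\{0\}$. Hence $NA\times\Delta^1\to N(A\otimes D_1)$ is a weak equivalence, which proves the first assertion. The second follows by applying the first to the spans $A\leftarrow A\to B$ and $C\leftarrow A\to B$. ∎

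**Corollary 5.8.** *Let $X$ be an ordered simplicial complex, that is, a simplicial subset of the nerve of a poset. Then the unit $X\to NcX$ is a weak equivalence.*

*Proof.* By passage to filtered colimits we may assume that $X$ is finite. We argue by induction on the number of vertices, the empty case being trivial. Choose a maximal vertex. Let $L$ be its link, and let $X'$ be the subcomplex spanned by the other vertices. Then $X=X'\amalg_L(L\star\Delta^0)$, so by 5.1(b)
$$cX=cX'\amalg_{cL}T^+cL.$$
The nerve of this pushout square is a homotopy pushout by Theorem 5.7. The unit is a weak equivalence at $X'$ and at $L$ by induction. It is one at $L\star\Delta^0$ because both sides are weakly contractible, the target by Theorem 5.7 for the span $cL\leftarrow cL\to e$. So it is a weak equivalence at $X$. ∎

**Remark 5.9.** Unlike Corollary 3.5, this corollary fails for every finite $n$. The morphism $\tau_n\partial D_{n+2}\to\tau_nD_{n+2}$ is invertible, so $c_n\partial\Delta^{n+2}\cong c_n\Delta^{n+2}$ has a weakly contractible nerve.
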